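\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathscr S}
\newcommand{\sR}{\mathscr R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Div}{div}

\title[Linearized viscoelasticity for simple materials]{Linearization of finite-strain viscoelasticity without second gradients}
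\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasistatic Kelvin--Voigt viscoelasticity at finite strains for simple materials, with a frame-indifferent viscous stress and no higher-order regularization. We prove that almost minimizers of the time-incremental problems converge to the solution of linearized viscoelasticity when the strain scale $\delta$ and the time step $\tau$ vanish at any relative speed. The convergence is strong in $H^1$ and uniform on the whole time half-line. For regular data the error is of the optimal order $\delta+\tau$. For fixed $\delta$, we show that the scheme converges to the classical solution of the nonlinear system as long as the latter exists, without smallness or convexity assumptions. The proofs rest on a discrete relative energy estimate and on geometric rigidity.
\end{abstract}

\maketitle

\section{Introduction}

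Slow motions of a Kelvin--Voigt solid with reference configuration $\Omega\subset\R^d$, $d\ge2$, are governed by the force balance
\begin{equation}\label{eq:NL}
-\Div\big(\partial_FW(\nabla y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y)\big)=\delta f\quad\text{in }[0,\infty)\times\Omega .
\end{equation}
Here $y$ is the deformation, $W$ the stored energy density, $R$ the dissipation potential, and $\delta f$ a body force of size $\delta>0$. The material is \emph{simple}: no derivative of $\nabla y$ enters the constitutive laws. Frame indifference forces $R$ to depend only on the Cauchy--Green tensor $\nabla y^\top\nabla y$ and its rate \cite{Antman}, so viscosity gives no direct control of local rotations. Inserting $y=\id+\delta u$ and letting $\delta\to0$ formally yields
\begin{equation}\label{eq:L}
-\Div\big(\C_We(u)+\C_De(\partial_tu)\big)=f ,
\end{equation}
where $e(u)=\sym\nabla u$, and $\C_W$, $\C_D$ are the tensors of elastic and viscous moduli.

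In statics, this limit was justified for simple materials by Dal Maso, Negri, and Percivale \cite{DNP}. Mielke, Ortner, and \c{S}eng\"ul \cite{MOS} formulated \eqref{eq:NL} as a metric gradient flow and introduced the time-incremental scheme considered below. They could pass to vanishing time steps in a one-dimensional case; see \cite{BS,MSu} for further results with $d=1$. In higher dimensions, Friedrich and Kru\v{z}\'ik \cite{FK} derived \eqref{eq:L} after adding to the energy a term comparable to $\delta^{2-p\alpha}\int_\Omega|\nabla^2y|^p$, with $p>d$ and $0<\alpha<1$. This term provides compactness and the bound $\|\nabla y-\Id\|_{L^\infty}\le C\delta^\alpha$, on which their analysis depends. They describe the case of simple materials as seemingly out of reach, or at least difficult. Higher gradients are also used in the later existence results \cite{MR,Machill} and in the linearization results with temperature \cite{BFK} and with inertia \cite{BKK}. In their recent derivation of a rod model, Neukamm and Richter \cite{NR} record the justification of such limits without strain gradients as an open problem.

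The goal of this paper is to remove the second gradient from the linearization theorem \cite[Theorem 2.3]{FK}. We obtain all three of its assertions for simple materials and well-prepared data of finite energy, and we upgrade pointwise convergence in time to uniform convergence on $[0,\infty)$. For regular data we prove optimal error estimates. We also show that, for fixed $\delta$ and regular data of any size, the scheme of \cite{MOS} converges to the classical solution of \eqref{eq:NL} on its interval of existence. To our knowledge, this is the first convergence result for that scheme in dimension $d\ge2$ without regularization.

Three qualifications are in order. Since large strains can no longer be excluded, we need global conditions on the constitutive functions, notably a multiplicative stress control as in \cite{Ball}. Since the incremental problems need not have minimizers, we work with almost minimizers, as was done for abstract gradient flows in \cite{Fleissner}. Finally, for data that only have finite energy, our time-continuous objects are weak limits of discrete solutions. We do not prove that they solve \eqref{eq:NL}; existence of weak solutions for such data remains open.

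Our strategy differs from the approach through curves of maximal slope \cite{AGS} taken in \cite{FK}. We compare a discrete solution with a regular approximate solution by means of a relative energy, in the tradition of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. Miroshnikov and Tzavaras \cite{MT} applied that method to a variational scheme in polyconvex elastodynamics, and our argument is also close in spirit to the gradient-flow calibrations of \cite{FHLS}. In each time step we test minimality with a single competitor, obtained by composing the previous state with a regular map. Competitors of this type are familiar from \cite{Ball,MSt}. The main point is to add to the energy a bounded, frame-indifferent term built from the viscous stress of the approximate solution. The competitor then almost maximizes, \emph{pointwise}, the difference between this term and the dissipation. As a result, we need no Euler--Lagrange equation and no Korn inequality around an irregular deformation.

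The paper is organized as follows. Section~\ref{sec:model} contains the model and the main results. Section~\ref{sec:prelim} collects facts on rigidity and on the linear evolution. The relative energy estimate is established in Section~\ref{sec:rel}, and the main results are deduced from it in Section~\ref{sec:proofs}.

We write $\id$ for the identity map, $\Id$ for the identity matrix, and $|\cdot|$ for the Frobenius norm. Function spaces are taken over $\Omega$ unless stated otherwise, target spaces are omitted, and $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}$ and $H^1_0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The model and main results}\label{sec:model}

\subsection{The nonlinear setting}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $f\in H^{-1}$, and let $\delta\in(0,1]$. We set $GL_+(d)=\{F\in\R^{d\times d}:\det F>0\}$ and $E(F)=\frac12(F^\top F-\Id)$. We fix an open set $\cU$ with $SO(d)\subset\cU\subset GL_+(d)$ and $SO(d)\,\cU=\cU$. It may be a small neighborhood of $SO(d)$ or all of $GL_+(d)$.

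\smallskip
\textbf{Stored energy:} The density $W$ is finite and continuous on $GL_+(d)$ and equals $+\infty$ elsewhere. For all $F\in GL_+(d)$, $Q\in SO(d)$, and $L\in\R^{d\times d}$ with $|L|\le\frac12$ we assume
\begin{equation}\label{eq:W}
\begin{aligned}
\text{(i)}\ \ &W(QF)=W(F),\\
\text{(ii)}\ \ &W\in C^3(\cU),\\
\text{(iii)}\ \ &W(F)\ge c\dist^2(F,SO(d)),\quad W(\Id)=0,\\
\text{(iv)}\ \ &W((\Id+L)F)\le W(F)+C|L|(1+W(F)).
\end{aligned}
\end{equation}
By Gronwall's lemma, (iv) follows from the condition $|\partial_FW(F)F^\top|\le C(1+W(F))$ of \cite{Ball}. It is compatible with blow-up of $W$ as $\det F\to0$. The admissible deformations and the rescaled energy are
\[
\sS=\{y\in\id+H^1_0: W(\nabla y)\in L^1\},\qquad
\phi_\delta(y)=\frac1{\delta^2}\int_\Omega W(\nabla y)-\frac1\delta\langle f,y-\id\rangle .
\]

\textbf{Dissipation:} Following \cite{MOS,FK}, viscosity is described by a continuous function $D:GL_+(d)\times GL_+(d)\to[0,\infty)$. For all $F,G\in GL_+(d)$, $Q\in SO(d)$, and $|L|\le\frac12$ we assume
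\begin{equation}\label{eq:D}
\begin{aligned}
\text{(i)}\ \ &D(QF,G)=D(F,G)=D(G,F),\quad D(F,F)=0,\\
\text{(ii)}\ \ &D^2\in C^3(\cU\times\cU),\\
\text{(iii)}\ \ &\text{for each compact $K\subset\cU$ there is $c_K>0$ such that}\\
&D(F,G)\ge c_K\min\{1,|E(F)-E(G)|\}\ \text{ whenever }F\in K,\\
\text{(iv)}\ \ &D^2(F,(\Id+L)F)\le C|L|^2(1+W(F)).
\end{aligned}
\end{equation}
The triangle inequality will not be needed. Compared with \cite{FK}, the additional requirements are \eqref{eq:W}(iv), \eqref{eq:D}(iv), and the global form of \eqref{eq:D}(iii). All assumptions hold with $\cU=GL_+(d)$ for
\[
W(F)=|F^\top F-\Id|^2+\det F+(\det F)^{-1}-2,\qquad D(F,G)=|F^\top F-G^\top G|,
\]
as one sees from $|E((\Id+L)F)-E(F)|\le C|L||F|^2$ and the multiplicativity of the determinant.

By polar decomposition we can write
\[
W(F)=\hat W(E(F)),\qquad \tfrac12D^2(F,G)=\Delta(E(F),E(G)),
\]
where $\hat W$ and $\Delta$ are $C^3$ on the open set $E(\cU)\subset\R^{d\times d}_{\rm sym}$ and on its square, respectively. Denoting by $\partial_2$ the derivative in the second argument, we have $\partial_2\Delta(X,X)=0$. The tensor $\mathbb D(X):=\partial_2^2\Delta(X,X)$ is positive definite on $\R^{d\times d}_{\rm sym}$ by \eqref{eq:D}(iii). For $F\in\cU$, the potential $R(F,\dot F):=\lim_{\eps\to0}\frac1{2\eps^2}D^2(F,F+\eps\dot F)$ gives the viscous stress
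\[
\partial_{\dot F}R(F,\dot F)=F\,\mathbb D(E(F))\sym(F^\top\dot F).
\]

\textbf{Time-incremental problems:} For $y,w\in\sS$ and $\tau>0$ put
\[
\Phi_\delta(\tau,y;w)=\phi_\delta(w)+\frac1{2\tau\delta^2}\int_\Omega D^2(\nabla y,\nabla w).
\]

\begin{definition}[Discrete solutions and minimizing movements]
Let $y_0\in\sS$, $\tau\in(0,1]$, and $\eta\ge0$.

(i) Suppose that $(Y^n)_{n\ge0}\subset\sS$ satisfies $Y^0=y_0$ and
\begin{equation}\label{eq:scheme}
\Phi_\delta(\tau,Y^{n-1};Y^n)\le\inf_{w\in\sS}\Phi_\delta(\tau,Y^{n-1};w)+\eta_n\qquad(n\ge1),
\end{equation}
where $\eta_n\ge0$ and $\sum_n\eta_n\le\eta$. Set $t_n=n\tau$, $\tilde Y(0)=y_0$, and $\tilde Y(t)=Y^n$ for $t\in(t_{n-1},t_n]$. We call $\tilde Y$ a \emph{discrete solution} from $y_0$ with step $\tau$ and tolerance $\eta$.

(ii) We denote by $GMM_w(\Phi_\delta;y_0)$ the set of weak$^*$ limits in $L^\infty(0,\infty;H^1)$ of sequences of discrete solutions from $y_0$ whose steps and tolerances tend to zero.
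\end{definition}

Since $\phi_\delta$ is bounded below (see \eqref{eq:coercive}), discrete solutions exist for every $\eta>0$. Exact minimizers, if they exist, are covered as well.

\smallskip
\textbf{Classical solutions:} Some of our results require, for a fixed $\gamma\in(0,1)$, that
\begin{equation}\label{eq:reg}
\partial\Omega\text{ is smooth},\quad W\in C^\infty(\cU),\quad D^2\in C^\infty(\cU\times\cU),\quad f\in\cY:=C^{0,\gamma}(\overline\Omega).
\end{equation}
In this case we let $\cX=\{v\in C^{2,\gamma}(\overline\Omega):v=0\text{ on }\partial\Omega\}$. By $\cO$ we denote the set of $v\in\cX$ such that $\id+v$ is a diffeomorphism of $\overline\Omega$ and $\Id+\nabla v(x)\in\cU$ for all $x\in\overline\Omega$. A \emph{classical solution} is a solution $y$ of \eqref{eq:NL} such that $t\mapsto y(t)-\id$ is a $C^1$ curve in $\cX$ with values in $\cO$.

\subsection{The linear problem}

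Let $\C_W=\partial^2\hat W(0)$ and $\C_D=\mathbb D(0)$, extended to $\R^{d\times d}$ by acting on symmetric parts. Both are positive definite on symmetric matrices, and $\C_W=\partial_F^2W(\Id)$. By Korn's inequality,
\[
A_Wu=-\Div\C_We(u),\qquad A_Du=-\Div\C_De(u)
\]
are isomorphisms from $H^1_0$ onto $H^{-1}$. The linearized energy is $\bar\phi_0(u)=\frac12\langle A_Wu,u\rangle-\langle f,u\rangle$. We set $\cB=A_D^{-1}A_W$ and $u_\infty=A_W^{-1}f$. For $u_0\in H^1_0$, the unique weak solution of \eqref{eq:L} in $H^1_0$ with $u(0)=u_0$ and its implicit Euler approximation are
\begin{equation}\label{eq:u}
u(t)=u_\infty+e^{-t\cB}(u_0-u_\infty),\qquad U^n=u_\infty+(I+\tau\cB)^{-n}(u_0-u_\infty).
\end{equation}
Equivalently, $U^n$ minimizes $v\mapsto\bar\phi_0(v)+\frac1{2\tau}\langle A_D(v-U^{n-1}),v-U^{n-1}\rangle$. We write $\tilde U_\tau$ for the piecewise constant interpolant of $(U^n)_n$.

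\subsection{Main results}

Assumptions \eqref{eq:W} and \eqref{eq:D} are in force throughout. We begin with the nonlinear problem at fixed $\delta$.

\begin{theorem}[Solutions to the nonlinear problem]\label{th:1}
Assume \eqref{eq:reg} and let $y_0\in\id+\cO$.

(i) (Classical solutions) There is a unique maximal classical solution $y$ with $y(0)=y_0$, defined on an interval $[0,T_*)$ with $T_*\in(0,\infty]$.

(ii) (Convergence of the scheme) For each $T<T_*$ there are $C,\tau_0>0$ such that every discrete solution from $y_0$ with step $\tau\le\tau_0$ and tolerance $\eta$ satisfies
\[
\sup_{0\le t\le T}\|\tilde Y(t)-y(t)\|_{H^1}\le C(\tau+\delta\sqrt\eta).
\]

(iii) (Small data) There are $\eps_0,C>0$, depending only on $\Omega,W,D,\gamma$, with the following property. If $\eps:=\|y_0-\id\|_\cX+\delta\|f\|_\cY\le\eps_0$, then $T_*=\infty$, and every discrete solution from $y_0$ satisfies
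\[
\sup_{t\ge0}\|\tilde Y(t)-y(t)\|_{H^1}\le C(\eps\tau+\delta\sqrt\eta).
\]
In particular, $GMM_w(\Phi_\delta;y_0)=\{y\}$.
\end{theorem}

The existence assertions follow by standard arguments; see \cite{PF,LM} for related results with inertia. What is new is the convergence of the scheme, whose competitors range over all of $\sS$. Our main theorem does not require \eqref{eq:reg}.

\begin{theorem}[Passage to the linear problem]\label{th:2}
Let $\delta_k\to0$, $u_0\in H^1_0$, and $y_0^k\in\sS$ be such that
\begin{equation}\label{eq:prepared}
\delta_k^{-1}(y_0^k-\id)\to u_0\ \text{ in }H^1,\qquad\phi_{\delta_k}(y_0^k)\to\bar\phi_0(u_0).
\end{equation}
Let $\tilde Y_k$ be discrete solutions for $\Phi_{\delta_k}$ from $y_0^k$, with arbitrary steps $\tau_k\in(0,1]$ and tolerances $\eta^{(k)}\to0$. Then, as $k\to\infty$, the following holds.

(i) (Discrete solutions)
\[
\sup_{t\ge0}\Big(\big\|\delta_k^{-1}(\tilde Y_k(t)-\id)-\tilde U_{\tau_k}(t)\big\|_{H^1}+\big|\phi_{\delta_k}(\tilde Y_k(t))-\bar\phi_0(\tilde U_{\tau_k}(t))\big|\Big)\to0 .
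\]

(ii) (Continuous solutions) The sets $GMM_w(\Phi_{\delta_k};y_0^k)$ are nonempty, and every choice of $y_k\in GMM_w(\Phi_{\delta_k};y_0^k)$ satisfies $\delta_k^{-1}(y_k-\id)\to u$ strongly in $L^\infty(0,\infty;H^1)$.

(iii) (Joint limit) If $\tau_k\to0$, then (i) holds with $u$ in place of $\tilde U_{\tau_k}$.
\end{theorem}

Condition \eqref{eq:prepared} is just (i) at $t=0$. It can be met for every $u_0\in H^1_0$: take $y_0^k=\id+\delta_k\varphi_k$ with $\varphi_k\in C_c^\infty(\Omega)$, $\varphi_k\to u_0$ in $H^1$, and $\delta_k\|\varphi_k\|_{C^3}\to0$. Under \eqref{eq:reg}, the curves $y_k$ in (ii) are then global classical solutions for large $k$. The results are summarized in Figure~\ref{fig}. Finally, we quantify the convergence.

\begin{theorem}[Error estimates]\label{th:3}
Assume \eqref{eq:reg}, let $u_0\in\cX$, and set $y_0^\delta=\id+\delta u_0$.

(i) (Upper bounds) There are $C,\delta_0>0$ such that, for $\delta\le\delta_0$, the classical solution $y^\delta$ from $y_0^\delta$ is global, and $y^\delta$ and all discrete solutions from $y_0^\delta$ satisfy
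\begin{align*}
\sup_{t\ge0}\|\delta^{-1}(y^\delta(t)-\id)-u(t)\|_{C^{2,\gamma}}&\le C\delta,\\
\sup_{t\ge0}\|\delta^{-1}(\tilde Y(t)-\id)-u(t)\|_{H^1}&\le C(\delta+\tau+\sqrt\eta).
\end{align*}

(ii) (Optimality) For all $\Omega,W,D$ as above there are $u_0,f\in C_c^\infty(\Omega)$ and $c>0$ such that $\sup_{t\ge0}\|\delta^{-1}(y^\delta(t)-\id)-u(t)\|_{H^1}\ge c\delta$ for all small $\delta$.
\end{theorem}

The order in $\tau$ is optimal as well whenever $u_0\ne u_\infty$, since $\tilde Y$ is constant on $(0,\tau]$ and $\partial_tu(0)\ne0$.

\begin{figure}[ht]
\centering
\begin{tikzcd}[row sep=large,column sep=huge]
\delta^{-1}(\tilde Y-\id)\arrow[r,"{\tau,\eta\to0}"]\arrow[d,"{\delta,\eta\to0}"']\arrow[dr]&\delta^{-1}(y^\delta-\id)\arrow[d,"\delta\to0"]\\
\tilde U_\tau\arrow[r,"\tau\to0"']&u
\end{tikzcd}
\caption{All arrows denote convergence in $L^\infty(0,\infty;H^1)$. For irregular data, the upper one is weak$^*$ and holds along subsequences.}\label{fig}
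\end{figure}

\section{Preliminaries: Rigidity and the linear evolution}\label{sec:prelim}

\subsection{Reference states and rigidity}

For a compact set $K\subset\cU$ and $M\ge1$, let $\sR(K,M)$ be the set of pairs $(\bar y,S)$ such that $\bar y$ is a bi-Lipschitz bijection of $\overline\Omega$, $S\in L^\infty(\Omega;\R^{d\times d}_{\rm sym})$, and
\[
\bar y=\id\text{ on }\partial\Omega,\qquad\nabla\bar y\in K,\qquad\|\bar y\|_{W^{2,\infty}}+\|S\|_{L^\infty}\le M .
\]
By the chain rule, $\|\bar y^{-1}\|_{W^{2,\infty}}$ is then bounded in terms of $K,M,\Omega$. We will use the following observation:
\begin{equation}\label{eq:bij}
\begin{gathered}
\text{if $v\in W^{1,\infty}\cap H^1_0$ and $\|\nabla v\|_{L^\infty}\le\tfrac12$,}\\
\text{then $\id+v$ is a bi-Lipschitz bijection of $\overline\Omega$.}
\end{gathered}
\end{equation}
Indeed, the extension of $v$ by zero is a contraction of $\R^d$. Hence $\id+v$ is a bi-Lipschitz bijection of $\R^d$ which fixes every point outside $\Omega$.

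We need two rigidity estimates on a ball $B\subset\R^d$. By \cite[Theorem 3.1]{FJM}, for each $z\in H^1(B;\R^d)$ there is $Q\in SO(d)$ with $\|\nabla z-Q\|_{L^2(B)}\le C\|\dist(\nabla z,SO(d))\|_{L^2(B)}$. By \cite[Theorem 1.1]{CDM}, if $\dist(\nabla z,SO(d))=f_1+f_2$ with $f_1\in L^{3/2}(B)$ and $f_2\in L^2(B)$, then $\nabla z=Q+G_1+G_2$ with $Q\in SO(d)$, $\|G_1\|_{L^{3/2}(B)}\le C\|f_1\|_{L^{3/2}(B)}$, and $\|G_2\|_{L^2(B)}\le C\|f_2\|_{L^2(B)}$.

\begin{lemma}[Rigidity]\label{lem:rig}
Let $g(s)=s^2$ or $g(s)=\min\{s^2,s^{3/2}\}$. There is $C=C(\Omega,K,M)$ such that, for all $(\bar y,S)\in\sR(K,M)$ and $y\in\id+H^1_0$,
\[
\int_\Omega g(|\nabla y-\nabla\bar y|)\le C\int_\Omega g\big(\dist(\nabla y,SO(d)\nabla\bar y)\big).
\]
\end{lemma}

\begin{proof}
In both cases $g$ is increasing and $g(s+t)\le4(g(s)+g(t))$. Extend $z=y\circ\bar y^{-1}\in\id+H^1_0$ by the identity to a ball $B\supset\overline\Omega$. The results just quoted give $Q\in SO(d)$ with
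\[
\int_Bg(|\nabla z-Q|)\le C\int_\Omega g(\dist(\nabla z,SO(d))).
\]
For the second choice of $g$, we let $f_1$ be the part of the distance where it exceeds $1$. Since $\nabla z=\Id$ on $B\setminus\overline\Omega$, the right-hand side also bounds $g(|\Id-Q|)$, up to a constant. We may therefore replace $Q$ by $\Id$. The claim follows from $\nabla z\circ\bar y=\nabla y(\nabla\bar y)^{-1}$ and a change of variables.
\end{proof}

Taking $\bar y=\id$ and using \eqref{eq:W}(iii), we obtain
\begin{equation}\label{eq:coercive}
\phi_\delta(y)\ge c\delta^{-2}\|y-\id\|_{H^1}^2-C\|f\|_{H^{-1}}^2\qquad\text{for all }y\in\sS.
\end{equation}

\subsection{Approximation of the linear evolution}

The operator $\cB$ is bounded and self-adjoint on $H^1_0$ for the scalar product $\langle A_D\cdot,\cdot\rangle$. Its spectrum lies in an interval $[\mu,\mu']\subset(0,\infty)$. We set $\nu=\frac12\log(1+\mu)$ and $V^n=-\cB(U^n-u_\infty)$ for $n\ge0$. Then
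\begin{equation}\label{eq:UV}
A_WU^n+A_DV^n=f,\qquad U^n-U^{n-1}=\tau V^n,\qquad V^n-V^{n-1}=-\tau\cB V^n .
\end{equation}
Let $\Pi_m$ be the orthogonal projections onto an increasing sequence of finite-dimensional subspaces of $C_c^\infty(\Omega)$ whose union is dense in $H^1_0$.

\begin{lemma}[Linear estimates]\label{lem:lin}
There are $C>0$ and $\eps_m\to0$, depending on $u_0$ and $f$ but not on $\tau\in(0,1]$ or $n\ge0$, such that
\begin{itemize}
\item[(i)] $\|U^n\|_{H^1}\le C$, $\ \|V^n\|_{H^1}\le Ce^{-\nu t_n}$, and $\sup_{t\ge0}\|\tilde U_\tau(t)-u(t)\|_{H^1}\le C\tau$;
\item[(ii)] $\|(I-\Pi_m)U^n\|_{H^1}\le\eps_m$ and $\|(I-\Pi_m)\cB^jV^n\|_{H^1}\le\eps_me^{-\nu t_n}$ for $j=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
By concavity of the logarithm, $(1+\tau s)^{-n}\le e^{-2\nu t_n}$ for $s\in[\mu,\mu']$. Since $0\le(1+x)^{-1}-e^{-x}\le x^2$ for $x\ge0$, we also have
\[
0\le(1+\tau s)^{-n}-e^{-t_ns}\le n\tau^2s^2e^{-2\nu t_{n-1}}\le C\tau .
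\]
Thus (i) follows from the spectral theorem and the boundedness of $\partial_tu$ in $H^1$.

The functions $k_{n,\tau}(s)=e^{\nu t_n}(1+\tau s)^{-n}$ are uniformly bounded and uniformly Lipschitz on $[\mu,\mu']$. By the Arzel\`a--Ascoli theorem and the spectral theorem, the vectors $\cB^jk_{n,\tau}(\cB)(u_0-u_\infty)$, $j=0,1,2$, form a relatively compact subset of $H^1_0$. As $\Pi_m\to I$ uniformly on compact sets, (ii) follows.
\end{proof}

\section{Properties of the relative energy}\label{sec:rel}

In this section, constants may depend on $\Omega,W,D,K,M$ and on the parameter $\lambda$ introduced below. They never depend on $\delta$, $\tau$, or $f$.

\subsection{Definition and coercivity}

Given a compact set $K\subset\cU$, fix $r\in(0,1)$ such that
\[
K':=\{F:\dist(F,SO(d)K)\le2r\}\subset\cU .
\]
Choose $\hat\chi\in C_c^\infty(E(\cU);[0,1])$ with $\hat\chi=1$ in a neighborhood of $E(K')$. Put $\chi(F)=\hat\chi(E(F))$ on $GL_+(d)$ and $\chi=0$ elsewhere, so that $\chi\in C_c^\infty(\cU)$. For $\bar F\in K'$, $S\in\R^{d\times d}_{\rm sym}$, and $\lambda\ge0$ we define
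\begin{align*}
Z&=\chi(F)\big(E(F)-E(\bar F)\big),\qquad\zeta=\chi(F)|E(F)-E(\bar F)|^2+1-\chi(F),\\
\psi(\bar F,S;F)&=S:Z+\lambda\zeta,\\
h(\bar F,S;F)&=W(F)-W(\bar F)+\psi(\bar F,S;F)-\big(\partial_FW(\bar F)+\bar FS\big):(F-\bar F).
\end{align*}
Both $h$ and $\partial_Fh$ vanish at $F=\bar F$. As a function of $E(F)$, $\psi$ is bounded and Lipschitz with constants $C(|S|+\lambda)$, and it is constant outside the support of $\hat\chi$. Hence \eqref{eq:D}(i),(iii) give
\begin{equation}\label{eq:psiLip}
|\psi(\bar F,S;F)-\psi(\bar F,S;G)|\le C(|S|+\lambda)D(F,G)\qquad\text{for all }F,G\in GL_+(d).
\end{equation}
We measure errors by
\[
\omega(F|\bar F)=|F-\bar F|^2+W(F)\mathbf 1_{\{|F-\bar F|>r\}} .
\]
For $y\in\sS$ and $(\bar y,S)\in\sR(K,M)$, the \emph{relative energy} and the error functional are
\[
\cH(y|\bar y,S)=\int_\Omega h(\nabla\bar y,S;\nabla y),\qquad\cN(y|\bar y)=\int_\Omega\omega(\nabla y|\nabla\bar y).
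\]
By Poincar\'e's inequality, $\|y-\bar y\|_{H^1}^2\le C\cN(y|\bar y)$.

\begin{lemma}[Coercivity]\label{lem:coer}
The estimate
\begin{equation}\label{eq:coer}
c\,\cN(y|\bar y)\le\cH(y|\bar y,S)\le C\,\cN(y|\bar y)\qquad\text{for all }y\in\sS
\end{equation}
holds in each of the following two situations.

(i) $K$ and $M$ are arbitrary, $\lambda=\lambda(K,M)$ is sufficiently large, and $(\bar y,S)\in\sR(K,M)$.

(ii) $\lambda=0$, $\bar y=\id$ on $\partial\Omega$, and $\|\bar y-\id\|_{W^{2,\infty}}+\|S\|_{L^\infty}\le\eps_1$. Here $\eps_1>0$, $K$, and $M$ depend only on $\Omega,W,D$, and all such pairs belong to $\sR(K,M)$.
\end{lemma}

\begin{proof}
We write $F=\nabla y$, $\bar F=\nabla\bar y$, $\bar E=E(\bar F)$, $P=F-\bar F$, and $s=\dist(F,SO(d)\bar F)$. For $|P|\le r$ we have $|h|\le C|P|^2$ by Taylor's formula. For $|P|>r$ we have $|h-W(F)|\le C(1+|P|)$. Thus $|h-\omega|\le C|P|^2$ everywhere. This gives the upper bound and reduces the lower bound to
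\begin{equation}\label{eq:goal}
\cH(y|\bar y,S)\ge c\|P\|_{L^2}^2 .
\end{equation}

Let $\Sigma=\partial\hat W(\bar E)+S$. Since $\partial_FW(\bar F)=\bar F\,\partial\hat W(\bar E)$, we have $h=h_0+\lambda\zeta+h_1$ with
\[
h_0=W(F)-W(\bar F)-\partial\hat W(\bar E):Z,\qquad h_1=\Sigma:\big(Z-\sym(\bar F^\top P)\big).
\]
The last bracket equals $\frac12P^\top P$ if $|P|\le r$, and $Z$ is bounded. Therefore, with a constant independent of $\lambda$,
\begin{equation}\label{eq:h1}
|h_1|\le C|\Sigma|\,g(|P|),\qquad\text{where }g(t)=\min\{t^2,t^{3/2}\}.
\end{equation}
Next, let $U=(F^\top F)^{1/2}$ and $\bar U=(\bar F^\top\bar F)^{1/2}$. Then $s\le|U-\bar U|$ and
\[
(U^2-\bar U^2):(U-\bar U)=\operatorname{tr}\big((U-\bar U)(U+\bar U)(U-\bar U)\big)\ge c|U-\bar U|^2 .
\]
Consequently,
\begin{equation}\label{eq:Es}
|E(F)-\bar E|\ge cs,\qquad\zeta\ge c\min\{1,s^2\}.
\end{equation}

(i) The function $h_0$ is invariant under $F\mapsto QF$ for $Q\in SO(d)$, and it vanishes together with its gradient at $\bar F$. Hence $h_0\ge-Cs^2$ for $s\le r$. For all $s$ we have $h_0\ge W(F)-C\ge cs^2-C$. Altogether, $h_0\ge c_0s^2-C\min\{1,s^2\}$ for some $c_0>0$. For any $\Lambda>0$ there is $C_\Lambda$ with $\Lambda g(s)\le\frac{c_0}2s^2+C_\Lambda\min\{1,s^2\}$. By \eqref{eq:Es}, we can thus choose $\lambda$ so large that
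\[
h_0+\lambda\zeta\ge\tfrac{c_0}2s^2+\Lambda g(s).
\]
By \eqref{eq:h1} and Lemma~\ref{lem:rig}, $\int_\Omega|h_1|\le C_1\int_\Omega g(s)$ with $C_1$ independent of $\lambda$. Taking $\Lambda=C_1$, we get $\cH\ge\frac{c_0}2\int_\Omega s^2$. Lemma~\ref{lem:rig} now yields \eqref{eq:goal}.

(ii) Let $K\subset\cU$ be a closed ball around $\Id$ and let $M=\|\id\|_{W^{2,\infty}}+1$. For small $\eps_1$, the pair belongs to $\sR(K,M)$ by \eqref{eq:bij}, and $|\bar E|+|\partial\hat W(\bar E)|+|\Sigma|+W(\bar F)\le C\eps_1$. Fix a ball around $0$ in $\R^{d\times d}_{\rm sym}$ on which $\hat\chi=1$ and $\hat W$ is uniformly convex. For small $\eps_1$ it contains $\bar E$. If it also contains $E(F)$, then $h_0\ge c|E(F)-\bar E|^2\ge cs^2$. Otherwise $\dist(F,SO(d))\ge c$, so that $W(F)\ge c(1+s^2)$ and $h_0\ge W(F)-C\eps_1\ge cs^2$. By \eqref{eq:h1} and Lemma~\ref{lem:rig} we conclude $\cH\ge(c-C\eps_1)\|P\|_{L^2}^2$, which gives \eqref{eq:goal} for small $\eps_1$.
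\end{proof}

\subsection{Construction of a competitor}

For $\tau\in(0,1]$ and two pairs $(\bar y_i,S_i)\in\sR(K,M)$, $i=0,1$, we set $\bar F_i=\nabla\bar y_i$ and
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=\tau^{-1}\big(\|\bar y_1-\bar y_0\|_{W^{2,\infty}}+\|S_1-S_0\|_{L^\infty}\big)+\|S_1\|_{L^\infty},\\
\beta&=S_1-\tau^{-1}\partial_2\Delta\big(E(\bar F_0),E(\bar F_1)\big).
\end{aligned}
\end{equation}
The number $a$ bounds the speed of the reference state. The field $\beta$ is the defect in the discrete viscous constitutive law.

\begin{lemma}[One time step]\label{lem:step}
There are $\theta,C>0$ such that the following holds if $\tau(a+\lambda)\le\theta$. For each $y\in\sS$ there is $w\in\sS$ with $D(\nabla y,\nabla w)\in L^2$ such that, writing $\cN=\cN(y|\bar y_0)$,
\begin{itemize}
\item[(i)] $\|(w-\bar y_1)-(y-\bar y_0)\|_{H^1}\le C\tau a\,\cN^{1/2}$;
\item[(ii)] $\cH(w|\bar y_1,S_1)\le\cH(y|\bar y_0,S_0)+C\tau a\,\cN$;
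\item[(iii)] the function $j(x,G)=\psi(\bar F_1(x),S_1(x);G)-\frac1{2\tau}D^2(\nabla y(x),G)$ satisfies
\[
\int_\Omega j(\cdot,\nabla z)\le\int_\Omega j(\cdot,\nabla w)+C\tau\big(\|\beta\|_{L^2}^2+(a+\lambda)^2\cN\big)\qquad\text{for all }z\in\sS .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be the Stein extension \cite[Chapter VI, Theorem 5]{Stein} of $(\bar y_1-\bar y_0)\circ\bar y_0^{-1}$ to $\R^d$. Then $\|\xi\|_{W^{2,\infty}(\R^d)}\le C\tau a$, $\xi=0$ on $\partial\Omega$, and $\bar y_1=\bar y_0+\xi\circ\bar y_0$. We define
\[
w=y+\xi\circ y\in\id+H^1_0 .
\]
Write $F=\nabla y$, $F_1=\nabla w$, $L=\nabla\xi\circ y$, and $\bar L=\nabla\xi\circ\bar y_0$, so that
\[
F_1=(\Id+L)F,\qquad\bar F_1=(\Id+\bar L)\bar F_0 .
\]
Further, put $P=F-\bar F_0$, $P_1=F_1-\bar F_1$, $\omega=\omega(F|\bar F_0)$, and $q=|P|+|y-\bar y_0|$. Note that $\int_\Omega q^2\le C\cN$. Since $P_1-P=LP+(L-\bar L)\bar F_0$, we have
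\begin{equation}\label{eq:L-est}
|L|+|\bar L|\le C\tau a,\qquad|L-\bar L|+|P_1-P|\le C\tau a\,q .
\end{equation}
For small $\theta$ we have $|L|\le\frac12$. Then $w\in\sS$ by \eqref{eq:W}(iv), and $D(F,F_1)\in L^2$ by \eqref{eq:D}(iv). Assertion (i) follows from \eqref{eq:L-est} and Poincar\'e's inequality.

We prove (ii) and (iii) by pointwise estimates, separately on $\Omega_g=\{|P|\le r\}$ and $\Omega_b=\{|P|>r\}$. For small $\theta$ we have $|\bar F_1-\bar F_0|\le r$ on $\Omega$ and $|F_1-F|\le r$ on $\Omega_g$. Thus, on $\Omega_g$, the matrices $F,F_1,\bar F_0,\bar F_1$ lie in the closed ball of radius $2r$ around $\bar F_0$, which is contained in $K'$. On $\Omega_b$ we have
\begin{equation}\label{eq:bad}
1+|F|+W(F)\le C\omega .
\end{equation}

(ii) On $\Omega_g$ we use
\[
h(\bar F_0,S_0;F)=\int_0^1(1-t)\,\partial_F^2h(\bar F_0,S_0;\bar F_0+tP)[P,P]\,dt
\]
and the same formula for $h(\bar F_1,S_1;F_1)$. On the ball just mentioned, $\partial_F^2h$ is bounded and Lipschitz in all its arguments, and the arguments in the two formulas differ by at most $C\tau a$. By \eqref{eq:L-est},
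\[
h(\bar F_1,S_1;F_1)-h(\bar F_0,S_0;F)\le C\tau a|P_1|^2+C|P_1-P|(|P|+|P_1|)\le C\tau a\,q^2 .
\]
On $\Omega_b$, condition \eqref{eq:W}(iv) gives $W(F_1)-W(F)\le C\tau a(1+W(F))$. The remaining part $h(\bar F,S;F)-W(F)$ is globally Lipschitz in $F$, and it is Lipschitz in $(\bar F,S)$ with constant $C(1+|F|)$. As $|F_1-F|\le C\tau a|F|$, we obtain from \eqref{eq:bad}
\[
h(\bar F_1,S_1;F_1)-h(\bar F_0,S_0;F)\le C\tau a\big(1+|F|+W(F)\big)\le C\tau a\,\omega .
\]
Integration gives (ii).

(iii) Fix $x$, omit it from the notation, and let $G\in GL_+(d)$. By \eqref{eq:psiLip}, the function $\psi(\bar F_1,S_1;\cdot)$ is Lipschitz with respect to $D$ with constant $\ell=C(a+\lambda)$. Comparing its values at $G$ and at $F_1$ with its value at $F$, we get
\begin{equation}\label{eq:square}
j(G)-j(F_1)\le\frac1{2\tau}\Big(\big(D(F,F_1)+\tau\ell\big)^2-\big(D(F,G)-\tau\ell\big)^2\Big).
\end{equation}
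Moreover, $D(F,F_1)\le C\tau a(1+W(F))^{1/2}$ by \eqref{eq:D}(iv). In view of \eqref{eq:bad}, this shows
\begin{equation}\label{eq:jbad}
j(G)-j(F_1)\le C\tau(a+\lambda)^2\omega\qquad\text{on }\Omega_b .
\end{equation}

On $\Omega_g$ we may assume $j(G)>j(F_1)$. Then \eqref{eq:square} implies $D(F,G)\le D(F,F_1)+2\tau\ell\le C\theta$. For small $\theta$, condition \eqref{eq:D}(iii), applied with $K'$, gives
\[
|E(G)-E(F)|+|E(F_1)-E(F)|\le C\theta .
\]
By compactness there are $\sigma,c_1>0$ such that $\hat\chi(Y)=1$ and $\partial_2^2\Delta(X,Y)\ge c_1$ whenever $X\in E(K')$ and $|Y-X|\le\sigma$. We choose $\theta$ so small that $C\theta\le\sigma$ and $4\theta\le c_1$. Then $j(G)=\hat\jmath(E(G))$ and $j(F_1)=\hat\jmath(E(F_1))$, where
\[
\hat\jmath(Y)=S_1:(Y-E(\bar F_1))+\lambda|Y-E(\bar F_1)|^2-\tau^{-1}\Delta(E(F),Y).
\]
On the ball of radius $\sigma$ around $E(F)$, the Hessian of $\hat\jmath$ is at most $2\lambda-c_1/\tau\le-c_1/(2\tau)$. Hence
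\begin{equation}\label{eq:concave}
j(G)-j(F_1)\le\frac{\tau}{c_1}\,|\nabla\hat\jmath(E(F_1))|^2 .
\end{equation}
To estimate this gradient, set $\Gamma(F,L)=\partial_2\Delta\big(E(F),E((\Id+L)F)\big)$. By the definition of $\beta$,
\[
\nabla\hat\jmath(E(F_1))=\beta+2\lambda\big(E(F_1)-E(\bar F_1)\big)-\tau^{-1}\big(\Gamma(F,L)-\Gamma(\bar F_0,\bar L)\big).
\]
For $|F-\bar F_0|\le r$ and small $|L|$, the function $\Gamma$ is $C^2$ with uniform bounds, and $\Gamma(F,0)=0$. Therefore $|\partial_F\Gamma|\le C|L|$ and $|\partial_L\Gamma|\le C$. By \eqref{eq:L-est},
\[
|\Gamma(F,L)-\Gamma(\bar F_0,\bar L)|\le C|L||P|+C|L-\bar L|\le C\tau a\,q .
\]
Since also $|E(F_1)-E(\bar F_1)|\le Cq$, estimate \eqref{eq:concave} becomes
\[
j(G)-j(F_1)\le C\tau\big(|\beta|^2+(a+\lambda)^2q^2\big)\qquad\text{on }\Omega_g .
\]
We take $G=\nabla z(x)$ here and in \eqref{eq:jbad} and integrate.
\end{proof}

\subsection{Stability of discrete solutions}

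Consider pairs $(\bar y^n,S^n)$, $0\le n\le N$. For $n\ge1$, define $a_n$ and $\beta_n$ by applying \eqref{eq:ab} to the pairs with indices $n-1$ and $n$. The defect in the force balance is
\[
\rho_n=-\Div\big(\partial_FW(\nabla\bar y^n)+\nabla\bar y^nS^n\big)-\delta f\in H^{-1}.
\]
We abbreviate
\[
\varrho=\|\rho_0\|_{H^{-1}}+\sum_{n=1}^N\|\rho_n-\rho_{n-1}\|_{H^{-1}},\qquad
\kappa_n=\tau\big(a_n+(a_n+\lambda)^2\big),\qquad\kappa=\sum_{n=1}^N\kappa_n .
\]

\begin{theorem}[Stability]\label{th:stab}
Suppose that the pairs $(\bar y^n,S^n)$ all satisfy (i), or all satisfy (ii), of Lemma~\ref{lem:coer}, and that $\tau(a_n+\lambda)\le\theta$ for $1\le n\le N$. Then every discrete solution with step $\tau$ and tolerance $\eta$ satisfies
\[
\max_{0\le n\le N}\cN(Y^n|\bar y^n)\le Ce^{C\kappa}\Big(\cN(Y^0|\bar y^0)+\delta^2\eta+\varrho^2+\sum_{n=1}^N\tau\|\beta_n\|_{L^2}^2\Big).
\]
The constant $C$ is independent of $N$. In case (ii), $C$ and $\theta$ depend only on $\Omega,W,D$.
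\end{theorem}

\begin{proof}
Let $\cN_n=\cN(Y^n|\bar y^n)$. For $z\in\sS$ define
\[
\cG_n(z):=\cH(z|\bar y^n,S^n)+\langle\rho_n,z-\bar y^n\rangle
=\delta^2\big(\phi_\delta(z)-\phi_\delta(\bar y^n)\big)+\int_\Omega\psi(\nabla\bar y^n,S^n;\nabla z),
\]
where the equality follows from the definitions of $h$ and $\rho_n$. We apply Lemma~\ref{lem:step} to $y=Y^{n-1}$ and the pairs with indices $n-1$ and $n$, and obtain $w$ and $j$. Whenever $\Phi_\delta(\tau,Y^{n-1};z)$ is finite, and in particular for $z=Y^n$ and $z=w$, we have
\[
\cG_n(z)=\delta^2\Phi_\delta(\tau,Y^{n-1};z)-\delta^2\phi_\delta(\bar y^n)+\int_\Omega j(\cdot,\nabla z).
\]
Thus \eqref{eq:scheme} and Lemma~\ref{lem:step}(iii) yield
\[
\cG_n(Y^n)\le\cG_n(w)+\delta^2\eta_n+C\tau\big(\|\beta_n\|_{L^2}^2+(a_n+\lambda)^2\cN_{n-1}\big).
\]
As $\|\rho_n\|_{H^{-1}}\le\varrho$, Lemma~\ref{lem:step}(i),(ii) give
\[
\cG_n(w)\le\cG_{n-1}(Y^{n-1})+C\tau a_n\cN_{n-1}+C\big(\|\rho_n-\rho_{n-1}\|_{H^{-1}}+\tau a_n\varrho\big)\cN_{n-1}^{1/2}.
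\]
We add these two inequalities, use $\varrho\,\cN_{n-1}^{1/2}\le\varrho^2+\cN_{n-1}$ in the last term, and sum over $n$. Let $\cN_m^*=\max_{n\le m}\cN_n$. By \eqref{eq:coer} we obtain, for $0\le m\le N$,
\[
\cN_m^*\le C\Big(\cN_0+\delta^2\eta+\kappa\varrho^2+\sum_{n=1}^N\tau\|\beta_n\|_{L^2}^2\Big)+C\varrho\,(\cN_m^*)^{1/2}+C\sum_{n=1}^m\kappa_n\cN_{n-1}^* .
\]
The middle term is absorbed by Young's inequality. The discrete Gronwall lemma and the bound $1+\kappa\le e^\kappa$ finish the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Passage to the linear problem}

In this subsection we use case (ii) of Lemma~\ref{lem:coer}, so that $\lambda=0$ and $K$, $M$, $r$ are fixed.

\begin{proof}[Proof of Theorem~\ref{th:2}]
We first observe that the initial energy does not concentrate:
\begin{equation}\label{eq:noconc}
\delta_k^{-2}\int_{\{|\nabla y_0^k-\Id|>r/2\}}W(\nabla y_0^k)\to0 .
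\end{equation}
Indeed, let $u_0^k=\delta_k^{-1}(y_0^k-\id)$ and $\Omega_k=\{|\nabla u_0^k|\le\delta_k^{-1/2}\}$. Then $|\Omega\setminus\Omega_k|\to0$. On $\Omega_k$, Taylor's formula gives
\[
\big|\delta_k^{-2}W(\nabla y_0^k)-\tfrac12\C_W[\nabla u_0^k,\nabla u_0^k]\big|\le C\delta_k^{1/2}|\nabla u_0^k|^2 .
\]
Since $u_0^k\to u_0$ strongly in $H^1$, we get $\delta_k^{-2}\int_{\Omega_k}W(\nabla y_0^k)\to\frac12\langle A_Wu_0,u_0\rangle$. By \eqref{eq:prepared}, the integral over $\Omega$ has the same limit. This proves \eqref{eq:noconc}.

(i) Fix $m$ and write $\delta=\delta_k$, $\tau=\tau_k$. Constants $C_m$ may depend on $m$, whereas constants $C$ do not. Neither depends on $k$ or $n$. We choose the reference states
\[
\bar u^n=\Pi_mU^n,\qquad\bar v^n=\Pi_mV^n,\qquad\bar y^n=\id+\delta\bar u^n,\qquad S^n=\delta\,\C_De(\bar v^n).
\]
All norms on the range of $\Pi_m$ are equivalent. Hence \eqref{eq:UV} and Lemma~\ref{lem:lin}(i) give
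\[
\|\bar u^n\|_{W^{2,\infty}}\le C_m,\qquad
\|\bar v^n\|_{W^{2,\infty}}+\tau^{-1}\|\bar v^n-\bar v^{n-1}\|_{W^{2,\infty}}\le C_me^{-\nu t_n},
\]
and $\bar u^n-\bar u^{n-1}=\tau\bar v^n$. It follows that $a_n\le C_m\delta e^{-\nu t_n}$. Note that $\sum_{n\ge1}\tau e^{-\nu t_n}\le1/\nu$. Thus, for $k$ large depending on $m$, Theorem~\ref{th:stab} applies for every $N$, with $\kappa\le1$.

We now estimate the defects. For small $X,Y$ we have
\[
|\partial_2\Delta(X,Y)-\C_D(Y-X)|\le C(|X|+|Y|)|Y-X| .
\]
Moreover, $|E(\nabla\bar y^n)-E(\nabla\bar y^{n-1})-\delta\tau e(\bar v^n)|\le C_m\delta^2\tau e^{-\nu t_n}$. Therefore
\[
\|\beta_n\|_{L^\infty}\le C_m\delta^2e^{-\nu t_n}.
\]
Next, set $\mathcal T(G,S)=\partial_FW(\Id+G)-\C_WG+GS$. Near $(0,0)$, this function is $C^2$, and it vanishes together with its derivative at $(0,0)$. By \eqref{eq:UV},
\[
\rho_n=-\delta\big(A_W(I-\Pi_m)U^n+A_D(I-\Pi_m)V^n\big)-\Div\mathcal T(\delta\nabla\bar u^n,S^n).
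\]
Using \eqref{eq:UV} once more and Lemma~\ref{lem:lin}(ii), we find
\[
\|\rho_0\|_{H^{-1}}\le C\delta\eps_m+C_m\delta^2,\qquad
\|\rho_n-\rho_{n-1}\|_{H^{-1}}\le(C\delta\eps_m+C_m\delta^2)\,\tau e^{-\nu t_n}.
\]
Hence $\varrho\le C\delta\eps_m+C_m\delta^2$. Finally, $|\nabla\bar y^0-\Id|\le r/2$ for large $k$. So \eqref{eq:prepared} and \eqref{eq:noconc} give $\limsup_k\delta_k^{-2}\cN(y_0^k|\bar y^0)\le C\eps_m^2$. Theorem~\ref{th:stab} now shows
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\ \sup_{n\ge0}\ \delta_k^{-2}\cN(Y_k^n|\bar y^n)\le C\eps_m^2 .
\end{equation}

Put $b_n=\delta^{-1}\cN(Y_k^n|\bar y^n)^{1/2}$. Then
\[
\|\delta^{-1}(Y_k^n-\id)-U^n\|_{H^1}\le Cb_n+\eps_m .
\]
For the energies, we use $|W(F)-W(\bar F)-\partial_FW(\bar F):(F-\bar F)|\le C\omega(F|\bar F)$ and $\|\partial_FW(\nabla\bar y^n)\|_{L^2}\le C\delta\|\bar u^n\|_{H^1}\le C\delta$. These give $|\phi_\delta(Y_k^n)-\phi_\delta(\bar y^n)|\le C(b_n+b_n^2)$. In addition, $|\phi_\delta(\bar y^n)-\bar\phi_0(\bar u^n)|\le C_m\delta$ and $|\bar\phi_0(\bar u^n)-\bar\phi_0(U^n)|\le C\eps_m$. Assertion (i) follows from \eqref{eq:limsup} by letting first $k\to\infty$ and then $m\to\infty$.

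(iii) This follows from (i) and Lemma~\ref{lem:lin}(i), since $\bar\phi_0$ is Lipschitz on bounded subsets of $H^1_0$.

(ii) Testing \eqref{eq:scheme} with $w=Y^{n-1}$ gives $\phi_\delta(Y^n)\le\phi_\delta(Y^0)+\eta$. By \eqref{eq:coercive}, discrete solutions from $y_0^k$ with $\eta\le1$ are thus bounded in $L^\infty(0,\infty;H^1)$. Hence $GMM_w(\Phi_{\delta_k};y_0^k)\ne\emptyset$. Let $y_k$ belong to this set. By weak$^*$ lower semicontinuity of the norm, there is a discrete solution $\tilde Y_k'$ from $y_0^k$, with step and tolerance at most $1/k$, such that
\[
\|\delta_k^{-1}(y_k-\id)-u\|_{L^\infty(0,\infty;H^1)}\le\|\delta_k^{-1}(\tilde Y_k'-\id)-u\|_{L^\infty(0,\infty;H^1)}+1/k .
\]
The right-hand side tends to zero by (iii).
\end{proof}

\subsection{Classical solutions and convergence of the scheme}

From now on we assume \eqref{eq:reg}. We use the following consequence of the Lax--Milgram lemma and Schauder theory for elliptic systems, see \cite{ADN} and \cite[Chapter 5]{GM}. Suppose that $\mathbb A\in C^{1,\gamma}(\overline\Omega)$ is the coefficient tensor of a real system, not necessarily symmetric, and that $\int_\Omega\mathbb A\nabla w:\nabla w\ge c\|w\|_{H^1}^2$ on $H^1_0$. Then $w\mapsto-\Div(\mathbb A\nabla w)$ is an isomorphism from the $C^{2,\gamma}$ maps vanishing on $\partial\Omega$ onto $C^{0,\gamma}(\overline\Omega)$.

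\begin{proof}[Proof of Theorem~\ref{th:1}]
(i) The set $\cO$ is open in $\cX$. To see this, apply \eqref{eq:bij} to $(v'-v)\circ(\id+v)^{-1}$ for $v\in\cO$ and $v'$ close to $v$. For $v\in\cO$ and $F=\Id+\nabla v$, define
\[
\mathcal A(v)w=-\Div\big(F\,\mathbb D(E(F))\sym(F^\top\nabla w)\big).
\]
If $w=\tilde w\circ(\id+v)$, then $\sym(F^\top\nabla w)=F^\top\big(e(\tilde w)\circ(\id+v)\big)F$. By Korn's inequality for $\tilde w\in H^1_0$, the operator $\mathcal A(v)$ is coercive on $H^1_0$. It is therefore an isomorphism from $\cX$ onto $\cY$. Composition with smooth functions and inversion of operators are smooth operations, so
\[
\cV(v,\tilde f)=\mathcal A(v)^{-1}\big(\Div\partial_FW(\Id+\nabla v)+\tilde f\big)
\]
defines a smooth map $\cO\times\cY\to\cX$. For $y=\id+v$, equation \eqref{eq:NL} is the ordinary differential equation $\dot v=\cV(v,\delta f)$ in $\cX$. Thus (i) follows from the Picard--Lindel\"of theorem, and $v$ is smooth in time.

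(ii) Fix $T'\in(T,T_*)$, let $\tau\le T'-T$, and let $N=\lceil T/\tau\rceil$. Write $E(t)=E(\nabla y(t))$ and $S(t)=\mathbb D(E(t))\dot E(t)$. By compactness of $[0,T']$, all pairs $(y(t),S(t))$ with $t\le T'$ belong to a single set $\sR(K,M)$. We choose $\lambda$ according to Lemma~\ref{lem:coer}(i) and take
\[
\bar y^n=y(t_n),\qquad S^n=S(t_n).
\]
Then $\rho_n=0$ by \eqref{eq:NL}, and $\cN(Y^0|\bar y^0)=0$. The numbers
\[
m_n=\sup_{t\in[t_{n-1},t_n]}\big(\|\dot v(t)\|_\cX+\|\ddot v(t)\|_\cX\big)
\]
are uniformly bounded. On compact subsets of $E(\cU)$ we have $|\partial_2\Delta(X,Y)-\mathbb D(Y)(Y-X)|\le C|Y-X|^2$. Also, $|E(t_n)-E(t_{n-1})-\tau\dot E(t_n)|\le C\tau^2m_n$. Hence, for $t\in[t_{n-1},t_n]$,
\begin{equation}\label{eq:consist}
a_n\le Cm_n,\qquad\|\beta_n\|_{L^\infty}\le C\tau m_n,\qquad\|y(t)-y(t_n)\|_{H^1}\le C\tau m_n .
\end{equation}
For small $\tau$, Theorem~\ref{th:stab} applies with $\kappa\le C$. It gives $\max_{n\le N}\|Y^n-y(t_n)\|_{H^1}^2\le C(\delta^2\eta+\tau^2)$, and (ii) follows.

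(iii) Let $z\in\C$ with $\operatorname{Re}z<\mu$. The real part of the sesquilinear form of $A_W-zA_D$ is coercive on complex-valued $H^1_0$ maps. Viewing this operator as a real system of $2d$ equations, we see that it is an isomorphism between the complexifications of $\cX$ and $\cY$. So the spectrum of the bounded operator $\cB$ on $\cX$ lies in $\{\operatorname{Re}z\ge\mu\}$, and
\[
\|e^{-t\cB}\|_{\cX\to\cX}\le Ce^{-\mu t/2}.
\]
In a neighborhood of $(0,0)$, Taylor's formula gives
\begin{align*}
\|\cV(v,\tilde f)+\cB v-A_D^{-1}\tilde f\|_\cX&\le C(\|v\|_\cX+\|\tilde f\|_\cY)^2,\\
\|\partial_v\cV(v,\tilde f)+\cB\|_{\cX\to\cX}&\le C(\|v\|_\cX+\|\tilde f\|_\cY).
\end{align*}
Let $u$ be given by \eqref{eq:u} with $u_0=\delta^{-1}(y_0-\id)$. Then $\|\delta u(t)\|_\cX\le C_2\eps$ for all $t$, with some $C_2\ge1$. We may assume $\eps>0$. As long as $\|v\|_\cX\le2C_2\eps$, Duhamel's formula yields
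\begin{equation}\label{eq:duhamel}
\|v(t)-\delta u(t)\|_\cX\le C\int_0^te^{-\mu(t-s)/2}\eps^2\,ds\le C\eps^2 .
\end{equation}
For small $\eps_0$, a continuity argument shows that $v$ never leaves the ball of radius $2C_2\eps$. On this ball, $\cV(\cdot,\delta f)$ is bounded and Lipschitz. Hence $T_*=\infty$, and \eqref{eq:duhamel} holds for all $t$. Next, $\ddot v=\partial_v\cV(v,\delta f)\dot v$. Duhamel's formula and Gronwall's lemma give, for small $\eps_0$,
\begin{equation}\label{eq:decay}
\|\dot v(t)\|_\cX+\|\ddot v(t)\|_\cX\le Ce^{-\mu t/4}\|\dot v(0)\|_\cX\le C\eps e^{-\mu t/4}.
\end{equation}

We now use the same reference states as in (ii). For small $\eps_0$ they satisfy Lemma~\ref{lem:coer}(ii), so we can take $\lambda=0$. Estimate \eqref{eq:consist} holds for all $\tau\le1$, with $m_n\le C\eps e^{-\mu t_n/4}$ and constants depending only on $\Omega,W,D,\gamma$. Thus $\tau a_n\le\theta$, $\kappa\le1$, and $\sum_n\tau\|\beta_n\|_{L^2}^2\le C\eps^2\tau^2$. Applying Theorem~\ref{th:stab} for every $N$ proves (iii).
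\end{proof}

\subsection{Error estimates and their optimality}

\begin{proof}[Proof of Theorem~\ref{th:3}]
(i) Here $\eps=\delta(\|u_0\|_\cX+\|f\|_\cY)$, and $\delta u_0\in\cO$ for small $\delta$. The first estimate is \eqref{eq:duhamel} divided by $\delta$. The second follows from the first and Theorem~\ref{th:1}(iii).

(ii) Let $\mathbb T=\partial_F^3W(\Id)$. We claim that there is $\varphi\in C_c^\infty(\Omega)$ with $\Div\mathbb T[\nabla\varphi,\nabla\varphi]\not\equiv0$. Suppose not. Let $G\in\R^{d\times d}$ and $\mathbf a,\mathbf b\in\R^d$, and choose $\varphi$ equal to $G(x-x_0)+\frac12(\mathbf b\cdot(x-x_0))^2\mathbf a$ near a point $x_0\in\Omega$. Evaluating the divergence at $x_0$ and multiplying by $\mathbf a$, we get
\[
\mathbb T[G,\mathbf a\otimes\mathbf b,\mathbf a\otimes\mathbf b]=0 .
\]
In particular, the cubic form $\mathbb T[G,G,G]$ is affine in each column of $G$. On matrices with only two nonzero columns it therefore has degree at most two, and so it vanishes there. On the other hand, let $J=e_1\otimes e_1+e_2\otimes e_2$ and $A=e_1\otimes e_2-e_2\otimes e_1$. Then
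\[
W(\Id+sJ+tA)=\hat W\big((s+\tfrac12(s^2+t^2))J\big).
\]
The coefficient of $st^2$ in the Taylor expansion of this function is $\frac12\C_W[J,J]>0$. This contradiction proves the claim.

Take $u_0=\varphi$ and $f=A_W\varphi$, so that $u\equiv\varphi$. Then $v=y^\delta-\id$ satisfies
\[
\dot v(0)=\cV(\delta\varphi,\delta f)=\delta^2v_*+O(\delta^3)\ \text{ in }\cX,\qquad
v_*=\tfrac12A_D^{-1}\Div\mathbb T[\nabla\varphi,\nabla\varphi]\ne0 .
\]
By the first inequality in \eqref{eq:decay}, $\|\ddot v(t)\|_\cX\le C\delta^2$ for all $t$. Hence
\[
\|v(t)-\delta\varphi\|_{H^1}\ge\delta^2t\big(\|v_*\|_{H^1}-C\delta-Ct\big).
\]
Fixing a small $t>0$ and dividing by $\delta$ concludes the proof.
\end{proof}

\end{document}
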